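\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\nm}[1]{\lVert #1\rVert}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{proposition}[lem]{Proposition}
\newtheorem*{thm*}{Theorem}

\title{\bf The multiplicative Duffin--Schaeffer theorem on fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gallagher's Theorem on the inequality $\nm{q\alpha_1}\cdots\nm{q\alpha_{k-1}}\nm{q\beta}\le\psi(q)$ has been strengthened in two ways. One may drop the monotonicity of $\psi$, with or without a coprimality condition on the numerators. Alternatively, one may keep monotonicity and fix $\alpha=(\alpha_1,\ldots,\alpha_{k-1})$, so that only $\beta$ is random. We combine the two. For an arbitrary function $\psi$ satisfying the relevant divergence condition, we prove that the set of $\alpha$ for which the conclusion fails on the fibre above $\alpha$ has Fourier dimension zero. If $\psi(q)\le q^{-\tau}$, this set has Hausdorff dimension at most $k-1-\tau$. Both statements hold in the coprime and in the non-coprime setting, and both are best possible. In particular, whenever Littlewood's conjecture holds along a set of integers for almost all pairs $(\alpha,\beta)$, it holds along that set for every $\alpha$ outside a set of Hausdorff dimension zero and almost every $\beta$. We also give an explicit condition on $\alpha$, which yields Gallagher's Theorem with prime denominators on every non-Liouville fibre.
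\end{abstract}

\section{Introduction and main results}

\subsection{The metric theory of multiplicative approximation}

For $x\in\R$ and $q\in\N$, let $\nm{x}$ be the distance from $x$ to $\Z$, and let $\nm{qx}':=\min_{(p,q)=1}|qx-p|$. Given $k\ge 2$ and $\psi:\N\to[0,1/2]$, multiplicative Diophantine approximation studies the $\Z^k$-periodic sets
\begin{align*}
S_k^{\times}(\psi)&:=\Big\{x\in\R^k:\ \prod_{i=1}^k\nm{qx_i}\le\psi(q)\text{ for i.m. }q\in\N\Big\},\\
D_k^{\times}(\psi)&:=\Big\{x\in\R^k:\ \prod_{i=1}^k\nm{qx_i}'\le\psi(q)\text{ for i.m. }q\in\N\Big\},
\end{align*}
where ``i.m.'' abbreviates ``infinitely many''. Their size is governed by the conditions
\begin{align}
&\sum_{q\in\N}\psi(q)\Big(\log\frac1{\psi(q)}\Big)^{k-1}=\infty,\label{divS}\\
&\sum_{q\in\N}\Big(\frac{\varphi(q)}q\Big)^k\psi(q)\Big(\log\frac{q}{\varphi(q)\psi(q)}\Big)^{k-1}=\infty.\label{divD}
\end{align}
For monotonic $\psi$, Gallagher \cite{Gal62} showed that $S_k^\times(\psi)$ has full Lebesgue measure if \eqref{divS} holds and is null otherwise. Beresnevich, Haynes and Velani \cite{BHV13} formulated two conjectures on the removal of monotonicity. Both have been settled, the coprime one with a corrected series.

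\begin{thm*}[Fr\"uhwirth--Hauke \cite{FH}]
For arbitrary $\psi:\N\to[0,1/2]$, the set $D_k^\times(\psi)$ has full measure if \eqref{divD} holds and is null otherwise.
\end{thm*}

\begin{thm*}[Hauke-Treuer--Ram\'irez \cite{HR}]
For arbitrary $\psi:\N\to[0,1/2]$, the set $S_k^\times(\psi)$ has full measure if \eqref{divS} holds and is null otherwise.
\end{thm*}

Tan and Zhou \cite{TZ} have since extended the second theorem to inhomogeneous approximation.

\subsection{The approximation theory on fibres}

The subject is motivated by Littlewood's conjecture that $\liminf_{q\to\infty}q\nm{q\alpha}\nm{q\beta}=0$ for all real $\alpha,\beta$. Its exceptional set has Hausdorff dimension zero by the work of Einsiedler, Katok and Lindenstrauss \cite{EKL}. A counterexample must have badly approximable coordinates, and badly approximable numbers are invisible to a statement about Lebesgue almost all points. For this reason one seeks \emph{fibred} theorems, in which $\alpha=(\alpha_1,\ldots,\alpha_{k-1})$ is fixed and only the last coordinate is random. Accordingly, we define the sets of exceptional fibres
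\begin{align*}
E_S(\psi)&:=\big\{\alpha\in\R^{k-1}:\ \lambda_1\big(\{\beta\in[0,1]:(\alpha,\beta)\in S_k^\times(\psi)\}\big)<1\big\},\\
E_D(\psi)&:=\big\{\alpha\in\R^{k-1}:\ \lambda_1\big(\{\beta\in[0,1]:(\alpha,\beta)\in D_k^\times(\psi)\}\big)<1\big\}.
\end{align*}
These are Borel sets, and $E_S(\psi)\subseteq E_D(\psi)$. The divergence parts of the two theorems above say exactly that they are Lebesgue null.

For monotonic $\psi$ much more is known. By results of Beresnevich, Haynes and Velani \cite{BHV20}, Chow \cite{Chow}, and Chow and Technau \cite{CT19,CT24}, a Diophantine condition on $\alpha$ guarantees $\alpha\notin E_S(\psi)$. For $k=2$ it suffices that $\alpha$ is irrational and not Liouville. These proofs count integers in Bohr sets, and monotonicity is needed to pass from such counts to sums weighted by $\psi$. Yu \cite{Yu} obtained non-monotonic results on fibres under the restriction $\psi(q)\ll(q\log q(\log\log q)^2)^{-1}$. Fr\"uhwirth and Hauke \cite[Section 1.5]{FH} point out that neither their method nor that of \cite{CT24} yields a fibred theorem for general $\psi$.

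Any such theorem must let the exceptional set depend on $\psi$. Indeed, take $k=2$ and any irrational $\alpha$. Put $\psi(q)=1/(q\log^2q)$ if $q\ge3$ and $\nm{q\alpha}\ge1/4$, and $\psi(q)=0$ otherwise. Then \eqref{divS} holds, yet the fibre above $\alpha$ is null. The question is therefore how large $E_S(\psi)$ and $E_D(\psi)$ can be. We answer it for both Fourier and Hausdorff dimension. Our first result has no hypothesis on $\psi$ beyond divergence.

\begin{thm}\label{thmF}
Let $k\ge2$ and let $\psi:\N\to[0,1/2]$ be an arbitrary function. Let $\mu$ be a Borel probability measure on $\R^{k-1}$ with $|\widehat\mu(\xi)|\ll(1+|\xi|)^{-\sigma}$ for some $\sigma>0$. Then
\[
\eqref{divS}\ \Longrightarrow\ \mu(E_S(\psi))=0,\qquad\qquad \eqref{divD}\ \Longrightarrow\ \mu(E_D(\psi))=0.
\]
In particular, under the respective divergence condition each of the two sets has Fourier dimension zero.
\end{thm}

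Taking for $\mu$ the Lebesgue measure on $[0,1]^{k-1}$ recovers the divergence parts of \cite{FH} and \cite{HR}. When $\psi$ decays polynomially, the exceptional sets are also small in the sense of Hausdorff dimension.

\begin{thm}\label{thmH}
Let $k\ge2$ and $0<\tau\le1$, and let $\psi:\N\to[0,1/2]$ be any function with $\psi(q)\le q^{-\tau}$ for all $q$. Then
\[
\eqref{divS}\ \Longrightarrow\ \dim_H E_S(\psi)\le k-1-\tau,\qquad\qquad \eqref{divD}\ \Longrightarrow\ \dim_H E_D(\psi)\le k-1-\tau.
\]
\end{thm}

Neither theorem can be improved.

\begin{thm}\label{thmSharp}
Let $k\ge2$.
\begin{itemize}
\item[(i)] For every $\tau\in[0,1]$ there is $\psi:\N\to[0,1/2]$ with $\psi(q)\le q^{-\tau}$ that satisfies \eqref{divS} and \eqref{divD} and has
\[\dim_HE_S(\psi)=\dim_HE_D(\psi)=k-1-\tau.\]
\item[(ii)] Let $g:[0,\infty)\to(0,1]$ satisfy $g(t)\gg_c(1+t)^{-c}$ for every $c>0$. Then there are a function $\psi:\N\to[0,1/2]$ satisfying \eqref{divS} and \eqref{divD} and a probability measure $\mu$ on $\R^{k-1}$ with $|\widehat\mu(\xi)|\ll g(|\xi|)$, such that $\mu(E_S(\psi))=\mu(E_D(\psi))=1$.
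\end{itemize}
\end{thm}

Our last theorem gives a condition that can be checked for an individual $\alpha$. It also allows shifts in the fixed coordinates, and the condition does not depend on them.

\begin{thm}\label{thmW}
Let $k\ge2$ and $\psi:\N\to[0,1/2]$. Let $\cA_1,\cA_2,\ldots\subseteq\N$ be pairwise disjoint sets with
\[
\frac{\varphi(q)}q\,\psi(q)\ge2^{-j}\quad(q\in\cA_j),\qquad \#\cA_j\le2^j,\qquad \sum_j j^{k-1}2^{-j}\#\cA_j=\infty.
\]
Let $\alpha\in\R^{k-1}$, and suppose that for some $\varepsilon>0$ and all large $j$,
\begin{equation}\label{weyl}
\Big|\sum_{q\in\cA_j}e(q\,h\cdot\alpha)\Big|\le2^{(1-\varepsilon)j}\qquad\text{for all }h\in\Z^{k-1}\text{ with }0<|h|\le2^{\varepsilon j}.
\end{equation}
Then for every $\gamma\in\R^{k-1}$ and almost every $\beta\in\R$, there are infinitely many $q$ with
\[\nm{q\alpha_1-\gamma_1}\cdots\nm{q\alpha_{k-1}-\gamma_{k-1}}\,\nm{q\beta}'\le\psi(q).\]
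\end{thm}

Let us describe the method and its origins. As in \cite{FH}, we apply the Koukoulopoulos--Maynard Theorem \cite{KM} in the variable $\beta$, so the task is to show that a series depending on $\alpha$ diverges. We keep only the part of the hyperbolic region in which each $\nm{q\alpha_i}$ has the size of a \emph{very small} power of $\psi(q)$, which costs a constant factor. A level set of $\psi$ then carries far more denominators than there are relevant frequencies per denominator. This leads to a variance estimate with a power saving, and the saving is strong enough to survive the passage from Lebesgue measure to a singular measure.

Two difficulties arise because $q$ may be arbitrarily large compared with $1/\psi(q)$. In the coprime case, the sieve creates frequencies whose number is not bounded in terms of $\psi(q)$, and the intervals around neighbouring coprime residues may overlap. Both problems are resolved by Lemma \ref{lemOff}. In the non-coprime case, the Duffin--Schaeffer phenomenon can occur on an individual fibre, and Proposition \ref{propOverlap} shows that it does so only for a $\mu$-null set of fibres. The use of primitive points there goes back to Gallagher \cite{Gal65}, and their combination with truncation and GCD sums is taken from \cite{HR}. The passage to reduced fractions is that of Catlin \cite{Cat}. Transferring moments from Lebesgue measure by Fourier analysis is an approach that Chow and Yu \cite{CY} used for multiplicative approximation on hypersurfaces.

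\subsection{Applications and related work}

For $A\subseteq\N$, let $LC(A)$ be the set of $(\alpha,\beta)\in\R^2$ with $\liminf_{q\in A,\,q\to\infty}q\nm{q\alpha}\nm{q\beta}=0$. This set was studied in \cite{FH}. It has full measure if $\sum_{q\in A}(\log q)/q=\infty$ and is null otherwise, see \cite{HR} and \cite[Corollary 1.2]{TZ}. The same condition turns out to give much more.

\begin{cor}\label{corLC}
Let $A\subseteq\N$ satisfy $\sum_{q\in A}(\log q)/q=\infty$. Then there is a set $E\subseteq\R$ of Hausdorff dimension zero such that for every $\alpha\notin E$, we have $(\alpha,\beta)\in LC(A)$ for almost every $\beta$.
\end{cor}

Thus one may take $\alpha$ to be a typical point of the middle-third Cantor set, or of any other set of positive dimension, whatever the arithmetic structure of $A$. For badly approximable numbers no decay of $\psi$ is needed.

\begin{cor}\label{corBad}
Let $k=2$ and let $\psi:\N\to[0,1/2]$ satisfy \eqref{divS}. Then the badly approximable numbers $\alpha$ such that $(\alpha,\beta)\in S_2^\times(\psi)$ for almost every $\beta$ form a set of Hausdorff dimension $1$. The same holds for $D_2^\times(\psi)$ under \eqref{divD}.
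\end{cor}

Call $\alpha\in\R^{k-1}$ \emph{non-Liouville} if $\nm{h\cdot\alpha}\gg|h|^{-C}$ for some $C\ge1$ and all $h\in\Z^{k-1}\setminus\{0\}$. Theorem \ref{thmW} gives the following analogue of \cite{Chow,CT19} for prime denominators.

\begin{cor}\label{corPrimes}
Let $k\ge2$, let $\alpha\in\R^{k-1}$ be non-Liouville and let $\gamma\in\R^{k-1}$. Let $\psi:\N\to[0,1/2]$ be non-increasing with $\sum_{n\ge2}\psi(n)(\log n)^{k-2}=\infty$. Then for almost every $\beta$ there are infinitely many primes $p$ with
\[\nm{p\alpha_1-\gamma_1}\cdots\nm{p\alpha_{k-1}-\gamma_{k-1}}\,\nm{p\beta}\le\psi(p).\]
\end{cor}

For $k=2$, the exponent $1-\tau$ in Theorem \ref{thmH} matches the classical bound of Erd\H{o}s and Taylor \cite{ET} for the set of $\alpha$ such that $(q_n\alpha)$ is not uniformly distributed, where $q_n\ll n^{1/\tau}$ are distinct integers. The measure in Theorem \ref{thmSharp}(ii) is built by Kaufman's method \cite{Kau81}. Measures with slow Fourier decay on the Liouville numbers were studied by Polasek and Rela \cite{PR}.

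\subsection{Open questions}

Our results keep one Lebesgue-typical variable, so they do not bear on Littlewood's conjecture itself. We also do not know how large the Hausdorff dimension of $\R^2\setminus LC(A)$ can be, even when $A$ has positive density.

A second question concerns a shift in the variable $\beta$. The proof of Theorem \ref{thmW} uses the Koukoulopoulos--Maynard Theorem only in its last line. Substituting the weak inhomogeneous Duffin--Schaeffer theorem announced in \cite{OAI} replaces $\nm{q\beta}'$ by $\nm{q\beta-\gamma_k}$ there. It would be interesting to have fully inhomogeneous forms of Theorems \ref{thmF} and \ref{thmH} as well.

We note that Theorem \ref{thmF} has no convergence counterpart. For $k=2$ and $\psi(q)=q^{-3}/2$, the fibre of $S_2^\times(\psi)$ is the whole line whenever $\nm{q\alpha}\le q^{-3}$ infinitely often, and these $\alpha$ carry a measure with polynomial Fourier decay \cite{Kau81}.

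\subsection{Notation}

We write $m:=k-1$ throughout, $e(x):=e^{2\pi ix}$, and $|\cdot|$ for the maximum norm. Lebesgue measure on $\R^n$ is $\lambda_n$, and $\widehat\mu(\xi):=\int e(-\xi\cdot x)\dd\mu(x)$. For a $\Z^n$-periodic function $f$, the Fourier coefficients are $\widehat f(\cdot)$ and $\nm{f}_2$ is the norm in $L^2([0,1]^n)$. The letter $\ell$ denotes a prime, $(q,r)$ and $[q,r]$ are the greatest common divisor and least common multiple, and $\omega(n)$ counts the distinct prime factors of $n$. We put
\[G(q,r):=\frac{(q,r)}{\sqrt{qr}}.\]
Terms with $\psi(q)=0$ are omitted from all series. Implied constants may depend on $k$, on $\mu$, and on the fixed parameters $\sigma,\tau,s,\kappa,\eta,\varepsilon$. We use freely that $q/\varphi(q)$ and the number of divisors of $q$ are $\ll q^\varepsilon$.

\section{Proof of the main results}

\subsection{Tools and set-up}\label{secSetup}

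We rely on the following two theorems.

\begin{thm*}[Koukoulopoulos--Maynard \cite{KM}]
If $\Psi:\N\to[0,\infty)$ satisfies $\sum_q\Psi(q)\varphi(q)/q=\infty$, then for almost every $\beta$ there are infinitely many $q$ with $\nm{q\beta}'\le\Psi(q)$.
\end{thm*}

\begin{thm*}[{Dyer--Harman \cite{DH}, see also \cite[Theorem 3.2]{Har}}]
For every $\varepsilon>0$, every finite $\cA\subseteq\N$ and all $x_q\ge0$, we have $\sum_{q,r\in\cA}G(q,r)x_qx_r\ll_\varepsilon(\#\cA)^\varepsilon\sum_{q\in\cA}x_q^2$.
\end{thm*}

The identity $(q,r)=\sum_{d\mid q,\,d\mid r}\varphi(d)$ shows that $G$ is positive semidefinite. Hence the Cauchy--Schwarz inequality gives, for finite $\cA,\cB\subseteq\N$ and $x_q,y_r\ge0$,
\begin{equation}\label{gcd}
\sum_{q\in\cA}\sum_{r\in\cB}G(q,r)x_qy_r\ll_\varepsilon(\#\cA\,\#\cB)^\varepsilon\Big(\sum_{q\in\cA}x_q^2\Big)^{1/2}\Big(\sum_{r\in\cB}y_r^2\Big)^{1/2}.
\end{equation}

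We prove Theorems \ref{thmF} and \ref{thmH} together. Let $\mu$ be a Borel probability measure on $\R^m$ satisfying one of the following hypotheses.
\begin{itemize}
\item[(F)] $|\widehat\mu(\xi)|\ll(1+|\xi|)^{-\sigma}$, where without loss of generality $0<\sigma\le1/4$.
\item[(H)] $\psi(q)\le q^{-\tau}$ for all $q$, the measure $\mu$ has compact support, and $\mu(B(x,t))\ll t^s$ for all balls, where $m-\tau<s\le m$.
\end{itemize}
By Frostman's lemma, it suffices to show that the exceptional set is $\mu$-null under either hypothesis. We fix a small parameter $\kappa$. Under (F) we take $\kappa:=\sigma/(100k^2)$. Under (H) we take $0<\kappa\le1/(100k^2)$ so small that
\begin{equation}\label{kappaH}
(m-s)\Big(\frac1\tau+6\kappa m\Big)<1-3\kappa m.
\end{equation}

\paragraph{Levels.} Put $w(q):=\psi(q)(\varphi(q)/q)^k$ in the coprime case and $w(q):=\psi(q)$ in the non-coprime case. In both cases the divergence assumption is equivalent to $\sum_qw(q)(\log(1/w(q)))^m=\infty$. We claim that there are pairwise disjoint sets $\cA_j\subseteq\N$ with
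\begin{equation}\label{levels}
w(q)\ge2^{-j}\quad(q\in\cA_j),\qquad\#\cA_j\le2^j,\qquad\sum_jj^m2^{-j}\#\cA_j=\infty.
\end{equation}
If $\{q:w(q)\ge c\}$ is infinite for some $c>0$, choose disjoint subsets of it of size $2^j$ for all $j$ with $2^{-j}\le c$. Otherwise each set $\{q:2^{-j}\le w(q)<2^{1-j}\}$ is finite, and we let $\cA_j$ be this set, cut down to $2^j$ elements if it is larger. If cutting occurs infinitely often, the series in \eqref{levels} clearly diverges. If not, a tail of it is comparable to the original series with finitely many terms removed. This proves the claim.

From now on $j\ge j_0$, where $j_0$ is as large as we please. In particular $2^{-\kappa j}\le1/8$, and all elements of $\bigcup_j\cA_j$ may be assumed large. Under (H) we have
\begin{equation}\label{qsmall}
q\le2^{j/\tau}\qquad(q\in\cA_j).
\end{equation}

\paragraph{Radii.} Let $\cR_j$ be the set of vectors $\rho=(\rho_1,\ldots,\rho_m)$ whose entries are powers of $2$ in $[2^{-2\kappa j},2^{-\kappa j}]$, and write $V(\rho):=\rho_1\cdots\rho_m$. Then $\#\cR_j\asymp j^m$ and $V(\rho)\ge2^{-2\kappa mj}$. Suppose a non-empty set $\cR\subseteq\cR_j$ is defined by a lower bound on each coordinate. Then it has a coordinatewise least element $\rho^*$, and summing geometric series gives
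\begin{equation}\label{least}
\sum_{\rho\in\cR}\frac1{V(\rho)}\le\frac{2^m}{V(\rho^*)}.
\end{equation}

\paragraph{Test functions.} Let $u_\ell:=1$ in the coprime case and $u_\ell:=1/\ell$ in the non-coprime case. Define
\[
\theta_q(p):=\prod_{\ell\mid(p,q)}(1-u_\ell),\qquad\Theta_q:=\frac1q\sum_{p=1}^q\theta_q(p)=\prod_{\ell\mid q}\Big(1-\frac{u_\ell}\ell\Big).
\]
In the coprime case, $\theta_q$ is the indicator of $(p,q)=1$ and $\Theta_q=\varphi(q)/q$. In the non-coprime case, $\theta_q(p)$ is the proportion of residues $c$ modulo $q$ with $\gcd(c,p,q)=1$, and $1/2\le\Theta_q\le1$.

Let $K(x):=\max\{1-|x|,0\}$. Its Fourier transform satisfies $\widehat K(0)=1$ and $0\le\widehat K(\xi)\le\min\{1,\xi^{-2}\}$. For $0<t\le1$ and $\rho\in\cR_j$, set
\[
f_{q,t}(x):=\frac1t\sum_{p\in\Z}\theta_q(p)K\Big(\frac{\Theta_q(qx-p)}t\Big),\qquad F_{q,\rho}(\alpha):=\prod_{i=1}^mf_{q,\rho_i}(\alpha_i).
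\]
These functions are non-negative, continuous and periodic, with mean value $1$. Finally, put
\[T_{j,\rho}:=2^{-j}\sum_{q\in\cA_j}(F_{q,\rho}-1).\]
We call $q\in\cA_j$ \emph{long} if $\Theta_q<2^{1-\kappa j}$. If $q$ is not long, the bumps in each $f_{q,\rho_i}$ do not overlap, so that $F_{q,\rho}\le1/V(\rho)$. For $j_0$ large, long $q$ exist only in the coprime case and, by \eqref{qsmall}, only under (F).

\subsection{Proof of Theorems \ref{thmF} and \ref{thmH} assuming a variance and an overlap estimate}

The first key ingredient is proved in Section \ref{secVar}.

\begin{proposition}\label{propVar}
Under (F) or (H), we have
\begin{equation}\label{var}
\sum_j\sum_{\rho\in\cR_j}\Big(\int|T_{j,\rho}|^2\dd\mu\Big)^{1/2}<\infty.
\end{equation}
Moreover, $\int F_{q,\rho}^2\dd\mu\ll1/V(\rho)$ for all long $q\in\cA_j$ and all $\rho\in\cR_j$.
\end{proposition}

Let $\sum^{(J)}$ denote summation over $j\le J$, $q\in\cA_j$ and $\rho\in\cR_j$, and put
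\[M_J:=\sum\nolimits^{(J)}2^{-j},\qquad X_J(\alpha):=\sum\nolimits^{(J)}2^{-j}F_{q,\rho}(\alpha).\]
By \eqref{levels}, $M_J\to\infty$. By \eqref{var}, the function $\sum_{j,\rho}|T_{j,\rho}|$ is $\mu$-integrable, and therefore
\begin{equation}\label{first}
X_J(\alpha)=M_J+O_\alpha(1)\qquad\text{for $\mu$-almost every }\alpha.
\end{equation}

\subsubsection{The coprime case}

Define
\[
Y_J(\alpha):=\sum\nolimits^{(J)}\frac{2^{-j}}{V(\rho)}\one_{[F_{q,\rho}(\alpha)>0]},\qquad Z_J(\alpha):=\sum\nolimits^{(J)}2^{-j}V(\rho)F_{q,\rho}(\alpha)^2\,\one_{[q\text{ long}]}.
\]
For $C\ge1$, $V>0$ and $F\ge0$, we have $F\le CV^{-1}\one_{[F>0]}+C^{-1}VF^2$, and the second term may be omitted if $F\le1/V$. Hence
\[X_J\le CY_J+C^{-1}Z_J\qquad\text{for every }C\ge1.\]
Proposition \ref{propVar} gives $\int Z_J\dd\mu\ll M_J$. By Fatou's lemma, $\liminf_JZ_J(\alpha)/M_J$ is finite for $\mu$-almost every $\alpha$. Fix such an $\alpha$ that also satisfies \eqref{first}, and choose $C\ge1$ larger than twice this lower limit. We obtain $\limsup_JY_J(\alpha)/M_J>0$, so $Y_J(\alpha)\to\infty$.

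For $q\in\cA_j$, the condition $F_{q,\rho}(\alpha)>0$ means that $\nm{q\alpha_i}'<\rho_iq/\varphi(q)$ for all $i$. If it holds for some $\rho\in\cR_j$, let $\rho^*$ be the least such $\rho$ and put
\[\Psi(q):=\frac{2^{-j}}{V(\rho^*)}\cdot\frac q{\varphi(q)}.\]
For all other $q\in\N$ put $\Psi(q):=0$. Whenever $\Psi(q)>0$, \eqref{levels} gives
\[\Psi(q)\prod_{i=1}^m\nm{q\alpha_i}'\le2^{-j}\Big(\frac q{\varphi(q)}\Big)^k\le\psi(q).\]
By \eqref{least}, we have $\sum_q\Psi(q)\varphi(q)/q\ge2^{-m}Y_J(\alpha)$ for every $J$, so this series diverges. The Koukoulopoulos--Maynard Theorem now shows that $\alpha\notin E_D(\psi)$. \qed

\subsubsection{The non-coprime case}\label{secNon}

Let $B_{q,\rho}:=\{\alpha\in\R^m:\nm{q\alpha_i}\le2\rho_i\text{ for all }i\}$. Given $\alpha$, let $p_q$ be an integer nearest to $q\alpha_1$, and set
\[
\Psi_\alpha(q):=4^{-m}\sum_{\rho\in\cR_j}\frac{2^{-j}}{V(\rho)}\one_{B_{q,\rho}}(\alpha)\qquad(q\in\cA_j),
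\]
with $\Psi_\alpha(q):=0$ outside $\bigcup_j\cA_j$. By \eqref{least} and \eqref{levels},
\begin{equation}\label{PsiOK}
\Psi_\alpha(q)\le1\qquad\text{and}\qquad\Psi_\alpha(q)\prod_{i=1}^m\nm{q\alpha_i}\le\psi(q).
\end{equation}
Since $F_{q,\rho}(\alpha)\le\theta_q(p_q)V(\rho)^{-1}\one_{B_{q,\rho}}(\alpha)$, it follows from \eqref{first} that
\begin{equation}\label{mass}
\sum_q\theta_q(p_q)\Psi_\alpha(q)=\infty\qquad\text{for $\mu$-almost every }\alpha.
\end{equation}
This does not yet suffice, because the factor $\varphi(q)/q$ is missing. We therefore pass to reduced fractions. Let
\[\cN_q:=\{n:\ n\mid q,\ (q/n,p_q)=1\}.\]
These are the reduced denominators of the fractions $c/q$ with $\gcd(c,p_q,q)=1$, whence
\begin{equation}\label{countN}
\sum_{n\in\cN_q}\varphi(n)=q\,\theta_q(p_q).
\end{equation}

\begin{lem}\label{lemLoose}
Let $q\ne r$, and write $a:=q/(q,r)$ and $b:=r/(q,r)$. If $\alpha\in B_{q,\rho}\cap B_{r,\rho'}$ and $\cN_q\cap\cN_r\ne\emptyset$, then
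\begin{equation}\label{loose}
\max\{b\rho_1,a\rho_1'\}\ge1/4.
\end{equation}
\end{lem}

\begin{proof}
Since $bq=ar$, we have $|bp_q-ap_r|\le2b\rho_1+2a\rho_1'$. If \eqref{loose} fails, this integer vanishes, so $a\mid p_q$ and $b\mid p_r$. Any $n\in\cN_q\cap\cN_r$ divides $(q,r)$, so $a\mid q/n$ and $b\mid r/n$. The definition of $\cN_q$ and $\cN_r$ forces $a=b=1$, contradicting $q\neq r$.
\end{proof}

The second key ingredient is proved in Section \ref{secOverlap}.

\begin{proposition}\label{propOverlap}
Under (F), for $\mu$-almost every $\alpha$ we have
\[\Omega(\alpha):=\sum_{\substack{q\ne r\\ \cN_q\cap\cN_r\ne\emptyset}}G(q,r)\sqrt{\Psi_\alpha(q)\Psi_\alpha(r)}<\infty.\]
\end{proposition}

Define $\Delta(n):=\max\{\Psi_\alpha(q)/q:\ n\mid q\}$. The maximum exists because $\Psi_\alpha\le1$. It is enough to prove that
\begin{equation}\label{catlin}
\sum_n\varphi(n)\Delta(n)=\infty\qquad\text{for $\mu$-almost every }\alpha.
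\end{equation}
Indeed, by the Koukoulopoulos--Maynard Theorem, almost every $\beta$ then satisfies $\nm{n\beta}\le n\Delta(n)$ for infinitely many $n$. Each such $n$ has a multiple $q$ with $\nm{q\beta}\le\Psi_\alpha(q)$, and \eqref{PsiOK} gives $\alpha\notin E_S(\psi)$.

Assume first (F). Finitely many non-negative numbers $x_q$ always satisfy
\[\max_qx_q\ge\sum_qx_q-\sum_{q<r}\min\{x_q,x_r\}.\]
For each $n$, apply this to $x_q=\Psi_\alpha(q)/q$, with $q$ running over those $q\le Q$ for which $n\in\cN_q$. Multiply by $\varphi(n)$ and sum over $n$. Using \eqref{countN}, the identity $\sum_{n\mid(q,r)}\varphi(n)=(q,r)$ and $\min\{x,y\}\le\sqrt{xy}$, we find
\[\sum_n\varphi(n)\Delta(n)\ge\sum_{q\le Q}\theta_q(p_q)\Psi_\alpha(q)-\Omega(\alpha).\]
As $Q\to\infty$, \eqref{catlin} follows from \eqref{mass} and Proposition \ref{propOverlap}.

Now assume (H). Put $\varepsilon:=\kappa\tau/4$ and $\cN_q^*:=\{n\in\cN_q:q/n\le q^\varepsilon\}$. The discarded $n$ contribute $\ll q^{1-\varepsilon/2}$ to \eqref{countN}, whereas $q\theta_q(p_q)\ge\varphi(q)$. Thus for large $q$,
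\[\sum_{n\in\cN_q^*}\varphi(n)\ge\tfrac12q\,\theta_q(p_q).\]
We claim that the sets $\cN_q^*$ with $\Psi_\alpha(q)>0$ are pairwise disjoint. Suppose that $q\ne r$, $\alpha\in B_{q,\rho}\cap B_{r,\rho'}$ and $n\in\cN_q^*\cap\cN_r^*$. Then $a\le q^\varepsilon$ and $b\le r^\varepsilon$. Since $bq=ar$, this gives $r\le q^2$ and $q\le r^2$. By \eqref{qsmall}, we have $\rho_1\le q^{-4\varepsilon}$ and $\rho_1'\le r^{-4\varepsilon}$. Hence $b\rho_1\le q^{-2\varepsilon}$ and $a\rho_1'\le r^{-2\varepsilon}$, which contradicts Lemma \ref{lemLoose} as $q$ and $r$ are large. Consequently
\[\sum_n\varphi(n)\Delta(n)\ge\frac12\sum_q\theta_q(p_q)\Psi_\alpha(q),\]
and \eqref{catlin} follows from \eqref{mass}. \qed

\subsection{The variance estimate}\label{secVar}

Let $v_\ell:=u_\ell/(\ell-u_\ell)$, so that $0<v_\ell\le1/(\ell-1)$. Expanding the condition $\ell\mid p$ in additive characters gives
\[\theta_q(p)=\Theta_q\prod_{\ell\mid q}\Big(1-v_\ell\sum_{c=1}^{\ell-1}e(cp/\ell)\Big).\]
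It follows that
\begin{equation}\label{coeff}
|\widehat f_{q,t}(n)|=\chi_q(n)\widehat K\Big(\frac{nt}{q\Theta_q}\Big),\qquad\text{where}\quad
\chi_q(n):=\prod_{\ell^\nu\,\|\,q}\begin{cases}1,&\ell^\nu\mid n,\\ v_\ell,&\ell^{\nu-1}\,\|\,n,\\0,&\text{otherwise.}\end{cases}
\end{equation}
Put $W(\xi):=\min\{1,\xi^{-2}\}$. With $d=q/(n,q)$ we have $\chi_q(n)\le1/\varphi(d)$. Since $\Theta_q\le1$, this gives
\begin{equation}\label{major}
|\widehat f_{q,t}(n)|\le\sum_{d\mid q}\frac{\one_{\Lambda_d}(n)}{\varphi(d)}W\Big(\frac{nt}q\Big),\qquad\Lambda_d:=\frac qd\,\Z,\qquad\sum_{n\in\Lambda_d}W\Big(\frac{nt}q\Big)\ll\frac dt.
\end{equation}
In particular, for $X\ge q$,
\begin{equation}\label{tail}
\sum_n|\widehat f_{q,t}(n)|\ll\frac{q^\varepsilon}t,\qquad\sum_{|n|>X}|\widehat f_{q,t}(n)|\ll\frac{q^{1+\varepsilon}}{Xt^2}.
\end{equation}
Under (F) we cannot afford the factor $q^\varepsilon$, since $q$ is not bounded in terms of $j$. The next two lemmas avoid it.

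\begin{lem}\label{lemCov}
For all $q,r\in\N$, $0<t\le1$ and $\varepsilon>0$,
\[\sum_{n\ne0}|\widehat f_{q,t}(n)||\widehat f_{r,t}(n)|\ll_\varepsilon\frac{G(q,r)^{1-\varepsilon}}t.\]
\end{lem}

\begin{proof}
The function $\chi_q\chi_r$ is a product over primes $\ell$ of non-negative, non-decreasing functions of the $\ell$-adic valuation of $n$. Hence $\chi_q(n)\chi_r(n)=\sum_{d\mid n}c_d$ with $c_d\ge0$, and only finitely many $c_d$ are non-zero. It follows that
\[\sum_{1\le n\le x}\chi_q(n)\chi_r(n)\le Lx\qquad\text{for all }x>0,\]
where $L=\sum_dc_d/d$ is the mean value of $\chi_q\chi_r$. This mean is a product of local factors. Let $\ell^\nu\,\|\,[q,r]$ with $\nu\ge1$. If $\ell^\nu$ divides both $q$ and $r$, the local factor is
\[\ell^{-\nu}\big(1+(\ell-1)v_\ell^2\big)\le\ell^{-\nu}(1+v_\ell)=\ell^{-\nu}(1-u_\ell/\ell)^{-1}.\]
Otherwise it is at most $\ell^{-\nu}(1+(\ell-1)v_\ell)\le2\ell^{-\nu}$, and $\ell$ divides the integer $N:=qr/(q,r)^2=G(q,r)^{-2}$. Therefore
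\[L\le\frac{2^{\omega(N)}}{[q,r]\sqrt{\Theta_q\Theta_r}}.\]
Let $X:=t^{-1}\sqrt{q\Theta_q\,r\Theta_r}$. The product of the two factors $\widehat K$ from \eqref{coeff} is at most $W(n/X)$. By partial summation, the sum in the lemma is at most
\[2L\int_0^\infty W(x/X)\dd x=4LX\le\frac{4\cdot2^{\omega(N)}G(q,r)}t.\]
Since $2^{\omega(N)}\ll N^{\varepsilon/2}$, the lemma follows.
\end{proof}

\begin{lem}\label{lemOff}
Let $0<\eta<1$, and for periodic functions $f,f'$ on $\R$ put
\[\langle f,f'\rangle_\eta:=\sum_{n,n'\in\Z}\frac{|\widehat f(n)||\widehat{f'}(n')|}{(1+|n-n'|)^\eta}.\]
Then for all $q,r\in\N$ and $0<t\le1$,
\[\langle f_{q,t},f_{q,t}\rangle_\eta\ll t^{-1}+q^{-\eta/4}t^{-2}\qquad\text{and}\qquad\langle f_{q,t},f_{r,t}\rangle_\eta\ll t^{-2}.\]
\end{lem}

\begin{proof}
The function $(1+|x|)^{-\eta}$ is even, and it is convex and decreases to $0$ on $[0,\infty)$. By P\'olya's criterion it is positive definite. So the second bound follows from the first by Cauchy--Schwarz.

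In the first bound, the terms with $n=n'$ contribute $\ll1/t$ by Lemma \ref{lemCov}. For the other terms we insert \eqref{major}. By symmetry, it suffices to bound
\begin{equation}\label{offsum}
\sum_{\substack{d,d'\mid q\\ d'\le d}}\frac1{\varphi(d)\varphi(d')}\sum_{n'\in\Lambda_{d'}}W\Big(\frac{n't}q\Big)\sum_{\substack{n\in\Lambda_d\\ n\ne n'}}W\Big(\frac{nt}q\Big)|n-n'|^{-\eta}.
\end{equation}
Fix $d,d'$ and $n'$. At most two $n\in\Lambda_d$ satisfy $0<|n-n'|<q/d$. For these, $n-n'$ is a non-zero multiple of the integer $q/[d,d']\ge q/d^2$, so
\[|n-n'|^{-\eta}\le|n-n'|^{-\eta/2}\le(d^2/q)^{\eta/2}\le d\,q^{-\eta/2}.\]
For each integer $c\ge1$, at most two $n\in\Lambda_d$ satisfy $cq/d\le|n-n'|<(c+1)q/d$. The weights $W(nt/q)$ are at most $1$ and have sum $O(d/t)$. Hence these $n$ contribute
\[\ll\sum_{1\le c\ll d/t}\Big(\frac{cq}d\Big)^{-\eta}\ll\Big(\frac qd\Big)^{-\eta}\Big(\frac dt\Big)^{1-\eta}\le\frac{d\,q^{-\eta}}t.\]
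The innermost sum in \eqref{offsum} is thus $\ll d\,q^{-\eta/2}/t$, and \eqref{offsum} is
\[\ll q^{-\eta/2}t^{-2}\Big(\sum_{d\mid q}\frac d{\varphi(d)}\Big)^2\ll q^{-\eta/4}t^{-2}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{propVar}]
Fix $j$ and $\rho\in\cR_j$, and write $T=T_{j,\rho}$ and $V=V(\rho)$. Since $\#\cR_j\ll j^m$, for \eqref{var} it suffices to show that $\int|T|^2\dd\mu\ll2^{-cj}$ with a fixed $c>0$.

We begin with Lebesgue measure. We have $\widehat T(0)=0$, and $\widehat F_{q,\rho}(n)=\prod_i\widehat f_{q,\rho_i}(n_i)$. By Parseval's identity and Lemma \ref{lemCov},
\[
\nm{T}_2^2\le2^{-2j}\sum_{q,r\in\cA_j}\bigg(\prod_{i=1}^m\Big(1+O\Big(\frac{G(q,r)^{1-\varepsilon}}{\rho_i}\Big)\Big)-1\bigg)\ll\frac{2^{-2j}}V\sum_{q,r\in\cA_j}G(q,r)^{1-\varepsilon}.
\]
By H\"older's inequality and the Dyer--Harman Theorem, the last sum is $\ll(\#\cA_j)^{1+2\varepsilon}$. Taking $\varepsilon=\kappa/2$, we obtain
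\begin{equation}\label{L2}
\nm{T}_2^2\ll2^{-(1-3\kappa m)j}.
\end{equation}

\emph{Assume (F).} All Fourier series converge absolutely by \eqref{tail}, so
\[\int|T|^2\dd\mu\le\sum_{n,n'\in\Z^m}|\widehat T(n)||\widehat T(n')||\widehat\mu(n-n')|.\]
Let $M:=2^{j/(2m)}$ and $\eta:=\sigma/(2m)$. By Cauchy--Schwarz and \eqref{L2}, the terms with $|n-n'|\le M$ contribute
\[\ll M^m\nm{T}_2^2\ll2^{-(1/2-3\kappa m)j}.\]
For $|n-n'|>M$ we have $|\widehat\mu(n-n')|\ll M^{-\sigma/2}\prod_i(1+|n_i-n_i'|)^{-\eta}$. By Lemma \ref{lemOff}, these terms contribute
\[
\ll M^{-\sigma/2}2^{-2j}\sum_{q,r\in\cA_j}\prod_{i=1}^m\langle f_{q,\rho_i},f_{r,\rho_i}\rangle_\eta\ll M^{-\sigma/2}V^{-2}\le2^{-(\sigma/(4m)-4\kappa m)j}.
\]
By our choice of $\kappa$, both bounds decay exponentially in $j$. This proves \eqref{var}.

If $q\in\cA_j$ is long, then $2^{\kappa j-1}<q/\varphi(q)\ll q^{\eta/8}$, so $q^{-\eta/4}\ll2^{-2\kappa j}\le\rho_i$ for all $i$. The first bound of Lemma \ref{lemOff} now gives
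\[\int F_{q,\rho}^2\dd\mu\ll\prod_{i=1}^m\langle f_{q,\rho_i},f_{q,\rho_i}\rangle_\eta\ll\frac1V.\]

\emph{Assume (H).} There are no long $q$. Every trigonometric polynomial $P$ with frequencies in $[-X,X]^m$, where $X\ge1$, satisfies
\begin{equation}\label{frost}
\int|P|^2\dd\mu\ll X^{m-s}\nm{P}_2^2.
\end{equation}
To see this, let $\phi$ be a Schwartz function with $\widehat\phi=1$ on $[-1,1]^m$, and put $\phi_X(x):=X^m\phi(Xx)$. Then $P=P*\phi_X$, so $|P|^2\ll|P|^2*|\phi_X|$ by Cauchy--Schwarz. The ball condition and the compact support of $\mu$ give $\sum_{n\in\Z^m}\int|\phi_X(x-y+n)|\dd\mu(x)\ll X^{m-s}$ uniformly in $y$, and \eqref{frost} follows.

Take $X:=2^{(1/\tau+6\kappa m)j}$, and let $P$ be the part of $T$ with frequencies $|n|\le X$. By \eqref{tail} and \eqref{qsmall}, for small $\varepsilon$ we have
\[\sup|T-P|\ll\max_{q\in\cA_j}\frac{q^{1+m\varepsilon}}{XV^2}\le2^{(m\varepsilon/\tau-2\kappa m)j}\le2^{-\kappa j}.\]
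By \eqref{frost} and \eqref{L2}, we have $\int|P|^2\dd\mu\ll X^{m-s}2^{-(1-3\kappa m)j}$. This decays exponentially in $j$ by \eqref{kappaH}.
\end{proof}

\subsection{The overlap estimate}\label{secOverlap}

\begin{proof}[Proof of Proposition \ref{propOverlap}]
We show that $\int\Omega\dd\mu<\infty$. For $\rho\in\cR_j$ and $\rho'\in\cR_{j'}$, write $V=V(\rho)$ and $V'=V(\rho')$. For $q\in\cA_j$ we have $\sqrt{\Psi_\alpha(q)}\le\sum_{\rho\in\cR_j}(2^jV)^{-1/2}\one_{B_{q,\rho}}(\alpha)$. By symmetry and Lemma \ref{lemLoose},
\begin{equation}\label{Om}
\int\Omega\dd\mu\ll\sum_{j\le j'}\ \sum_{\substack{\rho\in\cR_j\\ \rho'\in\cR_{j'}}}\frac{2^{-(j+j')/2}}{\sqrt{VV'}}\sideset{}{^*}\sum_{q\in\cA_j,\ r\in\cA_{j'}}G(q,r)\,\mu(B_{q,\rho}\cap B_{r,\rho'}),
\end{equation}
where the star restricts the sum to pairs satisfying \eqref{loose}.

For $H\in\N$, the Fej\'er kernel $\sum_{|h|<H}(1-|h|/H)e(hx)$ is non-negative, and it is $\gg H$ when $\nm{x}\le1/(2H)$. We use it with $H=1/(4\rho_i)$ and $x=q\alpha_i$ to majorise $\one_{B_{q,\rho}}$, and likewise for $\one_{B_{r,\rho'}}$. This gives
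\[\mu(B_{q,\rho}\cap B_{r,\rho'})\ll VV'\sum_{h,h'}|\widehat\mu(qh+rh')|,\]
where $h,h'\in\Z^m$ run over $|h_i|<1/(4\rho_i)$ and $|h_i'|<1/(4\rho_i')$. There are at most $1/V$ vectors $h$ and at most $1/V'$ vectors $h'$. The number of pairs $(\rho,\rho')$ in \eqref{Om} is $\ll(jj')^m$. It therefore suffices to prove that, for $j\le j'$ and a fixed $c>0$,
\[
\Sigma:=\sqrt{VV'}\,2^{-(j+j')/2}\sideset{}{^*}\sum_{q\in\cA_j,\ r\in\cA_{j'}}G(q,r)\sum_{h,h'}|\widehat\mu(qh+rh')|\ll2^{-cj'}.
\]
Let $\varepsilon:=\kappa/10$. By \eqref{gcd},
\begin{equation}\label{gcd2}
2^{-(j+j')/2}\sum_{q\in\cA_j}\sum_{r\in\cA_{j'}}G(q,r)\ll2^{2\varepsilon j'}.
\end{equation}
We put $M:=2^{j'/(4k)}$ and $n:=qh+rh'$, and split $\Sigma$ into four parts.

\medskip\noindent\emph{Terms with $n=0$.} Here $h=bz$ and $h'=-az$ for some $z\in\Z^m$, with $a,b$ as in Lemma \ref{lemLoose}. By \eqref{loose}, we must have $z_1=0$. For $i\ge2$, the number of choices for $z_i$ is at most $\min\{1/\rho_i,1/\rho_i'\}\le(\rho_i\rho_i')^{-1/2}$. By \eqref{gcd2}, these terms contribute
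\[\ll\sqrt{\rho_1\rho_1'}\,2^{2\varepsilon j'}\le2^{-(\kappa/2-2\varepsilon)j'}.\]

\medskip\noindent\emph{Terms with $h'=0$ and $h\ne0$.} Here $|\widehat\mu(n)|\ll q^{-\sigma}$. Since $\#\cA_j\le2^j$, we have $\sum_{q\in\cA_j}q^{-2\sigma}\ll2^{(1-2\sigma)j}$. We apply \eqref{gcd} with $x_q=q^{-\sigma}$ and $y_r=1$. As $\kappa m<\sigma$, these terms contribute
\[\ll\sqrt{V'/V}\;2^{-\sigma j}2^{2\varepsilon j'}\le2^{(\kappa m-\sigma)j}\,2^{-(\kappa/2-2\varepsilon)j'}\le2^{-(\kappa/2-2\varepsilon)j'}.\]

\medskip\noindent\emph{Terms with $h'\ne0$ and $|n|>M$.} There are at most $2^{4\kappa mj'}$ pairs $(h,h')$. By \eqref{gcd2}, these terms contribute
\[\ll M^{-\sigma}2^{(4\kappa m+2\varepsilon)j'}=2^{-(\sigma/(4k)-4\kappa m-2\varepsilon)j'}.\]

\medskip\noindent\emph{Terms with $h'\ne0$ and $0<|n|\le M$.} Fix $h$, $h'$ and $n$. Since $h'\ne0$, the value of $q$ determines $r$. Moreover, $(q,r)$ divides every coordinate of the non-zero vector $n$, so $G(q,r)\le Mq^{-1/2}$. The sum of $G(q,r)$ over these pairs is therefore at most $M\sum_{q\in\cA_j}q^{-1/2}\ll M2^{j/2}$. Summing over $h$, $h'$ and $n$, these terms contribute
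\[\ll2^{4\kappa mj'}M^{m+1}2^{-j'/2}=2^{-(1/4-4\kappa m)j'}.\]

\medskip
Since $\kappa=\sigma/(100k^2)$, all four bounds decay exponentially in $j'$.
\end{proof}

This completes the proof of Theorems \ref{thmF} and \ref{thmH}.

\subsection{Proof of Theorem \ref{thmSharp}}

Both constructions rest on the following observation.

\begin{lem}\label{lemNull}
Let $\alpha_1\in\R$ satisfy $\sum_q\psi(q)(\log(1/\psi(q)))^{m-1}/\nm{q\alpha_1}<\infty$. Then $(\alpha_1,\ldots,\alpha_m)\in E_S(\psi)$ for almost all $(\alpha_2,\ldots,\alpha_m)$. For $m=1$ this means $\alpha_1\in E_S(\psi)$.
\end{lem}

\begin{proof}
The set of $x\in[0,1]^m$ with $\prod_i\nm{qx_i}\le t$ has measure $\ll t(1+\max\{0,\log(1/t)\})^{m-1}$. Apply this with $x=(\alpha_2,\ldots,\alpha_m,\beta)$ and $t=\psi(q)/\nm{q\alpha_1}\ge\psi(q)$, and use the Borel--Cantelli lemma and Fubini's Theorem.
\end{proof}

We also use the standard fact that the sum of $(\varphi(u)/u)^k$ over odd $u\in(U/2,U]$ is $\gg U$ for large $U$.

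\begin{proof}[Proof of Theorem \ref{thmSharp}(i)]
The upper bound is given by Theorem \ref{thmH}, and is trivial for $\tau=0$. Since $E_S(\psi)\subseteq E_D(\psi)$, we only need $\dim_HE_S(\psi)\ge m-\tau$.

For $\tau=1$, let $\psi(q):=1/(q\log^kq)$ for odd $q\ge3$ and $\psi(q):=0$ otherwise. Then \eqref{divS} and \eqref{divD} hold, and Lemma \ref{lemNull} applies with $\alpha_1=1/2$.

Now let $\tau<1$. Put $a_0=b_0=0$, and for $n\ge1$ define
\[a_n:=n^3(a_{n-1}+b_{n-1}+2),\qquad b_n:=\Big\lceil\frac{\tau a_n}{1-\tau}\Big\rceil+n^2.\]
Let $\psi(q):=2^{-b_n}b_n^{-m}$ if $q=2^{a_n}u$ with $u<2^{b_n}$ odd, and $\psi(q):=0$ for all other $q$. Since $b_n\ge\tau(a_n+b_n)$, we have $\psi(q)\le q^{-\tau}$. Each large $n$ contributes $\gg1$ to the series in \eqref{divS} and \eqref{divD}, so both diverge.

Let $\mathcal C$ be the set of $\alpha_1\in[0,1]$ whose binary digits in positions $a_n+1,\ldots,a_n+b_n+2$ are $1,0,\ldots,0$ for every $n\ge1$. The Hausdorff dimension of $\mathcal C$ equals the lower density of the unrestricted positions \cite[Section 1.4]{BP}, which is $1-\tau$. For $\alpha_1\in\mathcal C$ we have $\nm{2^{a_n}\alpha_1-1/2}\le2^{-b_n-2}$, so $\nm{q\alpha_1}\ge1/4$ on the support of $\psi$. The series in Lemma \ref{lemNull} is therefore $\ll\sum_n1/b_n<\infty$.

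Since the bound $\nm{q\alpha_1}\ge1/4$ is uniform on $\mathcal C$, the proof of Lemma \ref{lemNull} with $t=4\psi(q)$ gives a single set $\mathcal G\subseteq\R^{m-1}$ of full measure with $\mathcal C\times\mathcal G\subseteq E_S(\psi)$. Thus $\dim_HE_S(\psi)\ge(1-\tau)+(m-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmSharp}(ii)]
Let $\nu_0$ be a smooth probability density supported in $[-1,1]$. We construct smooth functions $\nu_n=h_n\nu_{n-1}$ inductively. Given $\nu_{n-1}$, let $P=P_n$ be a large integer, put $U=U_n:=P^{n^2+2}$, and let $\cP$ be the set of primes in $[P,2P]$. Define
\[h_n(x):=\frac1{\#\cP}\sum_{p\in\cP}\sum_{c\in\Z}4U\,\nu_0\big(4U(px-\tfrac12-c)\big).\]
Then $h_n\ge0$ and $\widehat h_n(0)=1$. For an integer $l\ne0$, only the primes $p\mid l$ contribute to $\widehat h_n(l)$. With $c_n:=1/(4(n^2+3))$, we get
\[
|\widehat h_n(l)|\ll\frac{\omega(|l|)}{\#\cP}\min\Big\{1,\frac{PU}{|l|}\Big\}\ll_n\frac{|l|^{c_n}\log P}P\Big(\frac{PU}{|l|}\Big)^{2c_n}\ll P^{-1/3}|l|^{-c_n}.
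\]
Since $\widehat\nu_{n-1}$ decays rapidly, it follows that
\[
|\widehat\nu_n(\xi)-\widehat\nu_{n-1}(\xi)|\le\sum_{l\ne0}|\widehat h_n(l)||\widehat\nu_{n-1}(\xi-l)|\ll_{n,\nu_{n-1}}P^{-1/3}(1+|\xi|)^{-c_n}.
\]
By the assumption on $g$, we can choose $P_n$ so large that the left side is at most $2^{-n-1}g(|\xi|)$ for all $\xi\in\R$, and also $U_n>2U_{n-1}$ if $n\ge2$. The measures $\nu_n(x)\dd x$ then converge weakly to a measure $\nu$ of mass at least $1/2$. It satisfies $|\widehat\nu(\xi)|\ll g(|\xi|)$, and its support lies in the support of every $h_n$. Let $\mu$ be the product of $\nu/\nu(\R)$ with $m-1$ copies of $\nu_0(x)\dd x$. Then $|\widehat\mu(\xi)|\ll g(|\xi|)$.

Put $\psi(q):=1/(U_n(\log U_n)^m)$ for odd $q\in(U_n/2,U_n]$, and $\psi(q):=0$ for all other $q$. Then \eqref{divS} and \eqref{divD} hold. Let $\alpha_1$ lie in the support of $\nu$, and fix $n$. There are a prime $p\in[P,2P]$ and an odd integer $c$ with $|\alpha_1-c/(2p)|\le1/(4pU)$. For odd $q\le U$ we have $\nm{qc/(2p)}\ge1/(2p)$, and hence $\nm{q\alpha_1}\ge\frac12\nm{qc/(2p)}$. The reduced denominator of $c/(2p)$ is $2$ or $2p$. In either case, summing over residue classes gives
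\[\sum_{\substack{q\le U\\ q\text{ odd}}}\frac1{\nm{q\alpha_1}}\ll U\log P.\]
The series in Lemma \ref{lemNull} is thus $\ll\sum_n\log P_n/\log U_n<\infty$. By Fubini's Theorem, $\mu(E_S(\psi))=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thmW} and of Corollaries \ref{corLC}, \ref{corBad} and \ref{corPrimes}}

\begin{proof}[Proof of Theorem \ref{thmW}]
Define $\cR_j$ as in Section \ref{secSetup} with $\kappa:=\varepsilon/(5m)$, and discard finitely many $j$. This time we use
\[
F_{q,\rho}:=\prod_{i=1}^m\frac1{\rho_i}K\Big(\frac{\nm{q\alpha_i-\gamma_i}}{\rho_i}\Big)=\sum_{h\in\Z^m}e\big(h\cdot(q\alpha-\gamma)\big)\prod_{i=1}^m\widehat K(h_i\rho_i).
\]
The products of the $\widehat K(h_i\rho_i)$ have sum $\ll1/V(\rho)$, and those with $|h|>2^{\varepsilon j}$ have sum $\ll2^{-\varepsilon j}/V(\rho)^2$. By \eqref{weyl},
\[\Big|2^{-j}\sum_{q\in\cA_j}(F_{q,\rho}-1)\Big|\ll\frac{2^{-\varepsilon j}}{V(\rho)^2}\le2^{-\varepsilon j/5}.\]
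Hence $\sum_j\sum_{q\in\cA_j}\sum_{\rho\in\cR_j}2^{-j}F_{q,\rho}=\infty$.

If $q\in\cA_j$ and $F_{q,\rho}>0$ for some $\rho\in\cR_j$, let $\rho^*$ be the least such $\rho$ and put $\Psi(q):=\psi(q)/V(\rho^*)$. Otherwise put $\Psi(q):=0$. Then $\Psi(q)\prod_i\nm{q\alpha_i-\gamma_i}\le\psi(q)$. Since $F_{q,\rho}\le1/V(\rho)$, inequality \eqref{least} shows that $\sum_q\Psi(q)\varphi(q)/q=\infty$. The Koukoulopoulos--Maynard Theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corLC}]
For each integer $n\ge2$, the function $\psi_n(q):=\one_A(q)/(nq)$ satisfies \eqref{divS} with $k=2$. By Theorem \ref{thmH} with $\tau=1$, the set $E:=\bigcup_nE_S(\psi_n)$ has Hausdorff dimension zero. If $\alpha\notin E$, then almost every $\beta$ satisfies $(\alpha,\beta)\in\bigcap_nS_2^\times(\psi_n)$. For irrational $\alpha$ and $\beta$ the corresponding $q$ lie in $A$, so $(\alpha,\beta)\in LC(A)$. It remains to add the rationals to $E$.
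\end{proof}

\begin{proof}[Proof of Corollary \ref{corBad}]
By Kaufman \cite{Kau80} and Queff\'elec and Ramar\'e \cite{QR}, for every $s<1$ there is a probability measure $\mu$ on the badly approximable numbers that has polynomial Fourier decay and satisfies $\mu(B(x,t))\ll t^s$. By Theorem \ref{thmF}, the set in question has full $\mu$-measure. By the mass distribution principle, its dimension is at least $s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corPrimes}]
Let $I:=\{i\ge2:\psi(2^i)\ge4^{-i}\}$. By monotonicity, $\sum_{i\in I}i^{m-1}2^i\psi(2^i)=\infty$. For $i\in I$, let $j(i)$ be the least integer $j\ge i$ with $2^{-j}\le\psi(2^i)/2$. Then
\[i\le j(i)\le2i+1,\qquad2^{-j(i)}\ge\min\{2^{-i},\psi(2^i)/4\}.\]
Let $\cA_j$ consist of the primes in those intervals $(2^{i-1},2^i]$ for which $i\in I$ and $j(i)=j$. Then $\cA_j\subseteq[1,2^j]$, and $\psi(p)\varphi(p)/p\ge2^{-j}$ on $\cA_j$. By Chebyshev's estimate,
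\[\sum_jj^m2^{-j}\#\cA_j\gg\sum_{i\in I}i^{m-1}\min\{1,2^i\psi(2^i)\}=\infty.\]

It remains to verify \eqref{weyl}. By Vinogradov's estimate in Vaughan's form \cite[Chapter 25]{Dav} and partial summation,
\[\sum_{p\le N}e(px)\ll\big(Nv^{-1/2}+N^{4/5}+N^{1/2}v^{1/2}\big)(\log N)^4\]
whenever $|x-u/v|\le v^{-2}$ and $(u,v)=1$. Let $\varepsilon\le1/(8C)$, let $0<|h|\le2^{\varepsilon j}$, and take $x=h\cdot\alpha$ and $N\in\{2^{i-1},2^i\}$ with $j(i)=j$. Then $|h|\ll N^{1/(4C)}$. Dirichlet's Theorem provides a reduced fraction $u/v$ with $v\le N^{1/2}$ and $|vx-u|\le N^{-1/2}$. As $\alpha$ is non-Liouville, we have $v|h|\gg_\alpha N^{1/(2C)}$, so $v\gg_\alpha N^{1/(4C)}$. The sum over $p\le N$ is thus $\ll_\alpha N^{1-c}$ for some $c=c(C)\in(0,1)$. Summing over $i\le j$ gives \eqref{weyl} for any $\varepsilon<\min\{c,1/(8C)\}$.

The function $\Psi$ in the proof of Theorem \ref{thmW} is supported on $\bigcup_j\cA_j$. For irrational $\beta$, the solutions obtained there are therefore primes.
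\end{proof}

\end{document}
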